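\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\oU}{\overline{U}}
\newcommand{\cO}{\mathcal{O}_\epsilon}

\title{Shock formation for the Burgers--Hilbert equation in Lagrangian coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R.~Yang's theorem that an open set of smooth solutions of the Burgers--Hilbert equation break at a single point, in an asymptotically self-similar way, and form a cusp of H\"older exponent $1/3$. We show that the Jacobian of the flow map stays $C^2$-close to that of the inviscid Burgers equation up to the breaking time. This takes one weighted $L^2$-estimate for the Hilbert transform and a bootstrap on one quantity. The rate, the location, the cusp and the profile then follow from Taylor's formula. The argument needs only $H^4$ initial data.
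\end{abstract}

\maketitle

\section{Introduction}
The Burgers--Hilbert (BH) equation is
\begin{equation}\label{eq:BH}
u_t+uu_x=Hu,\qquad Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{f(y)}{x-y}\,dy .
\end{equation}
It goes back to Marsden and Weinstein \cite{MW}, and Biello and Hunter \cite{BH} derived it as a model for waves on a planar vorticity discontinuity. The operator $H$ is a skew-adjoint isometry of $L^2$ that commutes with $\partial_x$. It therefore drops out of Sobolev energy estimates. However, it is nonlocal and it is unbounded on $L^\infty$.

Small solutions of \eqref{eq:BH} live longer than those of the Burgers equation \cite{HI}. For certain large data, Castro, C\'ordoba and Gancedo \cite{CCG} showed that the $C^{1,\delta}$-norm blows up. Saut and Wang \cite{SW} proved blowup of the slope itself, and \cite{BNR} gives a simple breaking criterion for a class of perturbed Burgers equations. These arguments do not determine the shape of the singularity. That was done by Yang \cite{Y}, whose theorem we reprove here. We state it informally first; the precise version is in Section \ref{sec:results}.

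\begin{theorem}[Rough statement of the main result]
For small $\eps>0$ there is an open set of data, with steepest slope close to $-1/\eps$, whose solutions stay bounded and break after a time $\eps+O(\eps^2)$. The slope blows up at exactly one point, at the rate $(T_*-t)^{-1}$, and the solution forms a $C^{1/3}$ cusp there. After rescaling, the solution converges to a stable self-similar Burgers profile. The time and place of the blowup are the terminal values of explicit ODEs.
\end{theorem}

\begin{remark}[Comparison with earlier work]
The proof in \cite{Y} adapts the modulated self-similar method of Buckmaster, Shkoller and Vicol \cite{BSV}. It propagates pointwise bounds on several derivatives in three spatial regions, together with energy bounds and bounds on three modulation parameters. Oh and Pasqualotto \cite{OP} treat a much larger class of equations, also by modulation, and obtain the sharp H\"older regularity from weighted $L^2$-norms. Related self-similar analyses include \cite{CMP,SW2,KKS}. In the present proof, the bootstrap involves no modulation parameters, no reference profile and no division of the line into regions.

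Reading a cusp off a regular but degenerating flow map is a classical idea for hyperbolic equations \cite{A}. It is used for the Euler equations in \cite{BDSV,NSV}, and for the Camassa--Holm equation in \cite{KK}, where the nonlocal term has a bounded kernel. For the BH equation, \cite{SW} follows the slope along characteristics. Measuring regularity along a vector field carried by the flow, as we do, is reminiscent of Chemin's work on vortex patches \cite{C}. Lemma \ref{lem:weight} is a standard kind of localization estimate, and weighted bounds play a similar role in \cite{OP}. To our knowledge, the new points are Lemma \ref{lem:conj} and its use to control the flow map up to the breaking time.
\end{remark}

\begin{remark}[The difficulty]
In Lagrangian coordinates $H$ is conjugated by the flow map, and this conjugate degenerates when the minimum $\theta$ of the Jacobian tends to zero. We allow it to degenerate. After a rescaling, a crude estimate bounds two spatial derivatives of the forcing term by $\eps\theta^{-7/4}$. The Jacobian solves an equation of \emph{second} order in time, and $\theta$ vanishes at most linearly. Since $7/4<2$, two integrations in time remove the loss.
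\end{remark}

\subsection{Strategy of the proof}
We rescale so that $H$ carries a factor $\eps$. Let $s$ be the rescaled time, $w_0$ the rescaled datum, and $J$ the Jacobian of the flow.

\textbf{Step 1:} In a Sobolev norm adapted to the length $h=\theta^{1/2}$, the conjugated Hilbert transform has norm $O(1/h)$.

\textbf{Step 2:} Integrating twice in time gives $J=1+sw_0'+O(\eps)$ in $C^2$ until the solution breaks. This step does not use the shape of the datum.

\textbf{Step 3:} We extrapolate $J$ linearly in time until it first vanishes. The extrapolated function has a single nondegenerate zero, which marks the steepest point of the solution. Taylor expansion at this zero gives the rate, the profile and the cusp.

\subsection{Paper outline}
Section \ref{sec:lagrange} sets up the coordinates and Section \ref{sec:results} states the results. Steps 1, 2 and 3 are carried out in Sections \ref{sec:L2}, \ref{sec:boot} and \ref{sec:proof}.

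\section{Lagrangian transformation}\label{sec:lagrange}
As in \cite{Y}, the datum $u_0$ is prescribed at time $t=-\eps$. We use the standard local theory, which is the same as for the Burgers equation \cite{K}. For an integer $k\ge4$ and $u_0\in H^k(\R)$, there is a unique maximal solution
\[
u\in C([-\eps,T_*);H^k)\cap C^1([-\eps,T_*);H^{k-1}).
\]
It conserves the $L^2$-norm and satisfies $\frac{d}{dt}\|u\|_{H^k}\le C_k\|u_x\|_{L^\infty}\|u\|_{H^k}$. Hence $T_*$ does not depend on $k$, and $u_x$ is unbounded if $T_*<\infty$.

\subsection{The equation for the Jacobian}
Set
\[
y=\eps^{-3/2}x,\qquad s=1+t/\eps,\qquad u(x,t)=\eps^{1/2}w(y,s).
\]
Then $u_x=w_y/\eps$, and \eqref{eq:BH} becomes
\[
w_s+ww_y=\eps Hw,\qquad w(y,0)=w_0(y):=\eps^{-1/2}u_0(\eps^{3/2}y),\qquad 0\le s<S:=1+T_*/\eps .
\]
Let $\eta(a,s)$ be the flow, so that $\eta_s=w(\eta,s)$ and $\eta(a,0)=a$. Let $J=\eta_a>0$. Differentiating $\eta_s=w\circ\eta$ and $\eta_{ss}=\eps(Hw)\circ\eta$ with respect to the label $a$ gives
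\begin{equation}\label{eq:J}
J_s=J\,(w_y\circ\eta),\qquad J_{ss}=\eps J\,\big((Hw_y)\circ\eta\big),\qquad J(\cdot,0)=1,\quad J_s(\cdot,0)=w_0' .
\end{equation}
The flow of a field in $C([0,S);H^4)$ is a continuous path of $H^4$-diffeomorphisms, and composition with such maps is jointly continuous in $H^4$ \cite{BV,IKT}. Thus $J-1\in C^2([0,S);H^3)$. We write
\[
\theta(s)=\inf_aJ(a,s)\in(0,1],\qquad R=J-1-sw_0' .
\]
For the Burgers equation, $R$ would vanish identically.

\subsection{The stable Burgers profile}
For $\nu>0$, let $\oU_\nu(X)$ be the real root of
\[
X+\oU_\nu+\tfrac\nu6\,\oU_\nu^3=0,
\]
and put $\oU=\oU_6$. These are the profiles of \cite{Y}. The slope $p:=\oU'=-(1+3\oU^2)^{-1}$ is even, is increasing in $|X|$, and belongs to $H^3$. It satisfies $p(0)=-1$ and $p''(0)=6$. From $X^2=\oU^2(1+\oU^2)^2$ we get
\begin{equation}\label{eq:p}
\tfrac13(1+X^2)^{-1/3}\le -p(X)\le(1+X^2)^{-1/3}.
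\end{equation}

\section{Main results}\label{sec:results}
\subsection{Initial data}
Fix $M,A\ge1$. Let $\cO$ be the set of $u_0\in H^4(\R)$ such that
\begin{gather}
\|u_0\|_{L^\infty}<\tfrac34M,\qquad \|u_0\|_{L^2}+\|w_0'\|_{H^3}<A,\qquad |\inf w_0'+1|<\eps,\label{eq:size}\\
|w_0'(y)-p(y)|<\eps^{1/12}|p(y)|\quad\text{for }|y|\le\tfrac12\eps^{-3/2},\label{eq:near}\\
\sup_{|x|\ge1/2}|u_0'(x)|<\tfrac74 .\label{eq:far}
\end{gather}
From now on, $C$ and the constants in $O(\cdot)$ depend only on $M$ and $A$ unless otherwise indicated. The symbol $o(1)$ denotes a quantity that tends to zero with $\eps$, uniformly in the datum, in space and in time. We write $f\asymp g$ when $f/g$ lies between two positive absolute constants. The $C^2$-norm is the sum of the sup norms on $\R$ of the derivatives of order at most two.

\subsection{Statement of the theorems}
In both theorems, $\eps<\eps_0(M,A)$, $u_0\in\cO$, and $u$ is the maximal solution. If in addition $u_0\in H^5$, then $u\in C([-\eps,T_*);C^4\cap H^5)$ by the local theory.

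\begin{theorem}[Self-similar profile]\label{thm:self}
The time $T_*$ is finite. For each $t<T_*$, the function $|u_x(\cdot,t)|$ attains its maximum at exactly one point $\xi(t)$, and $u_x<0<u_{xxx}$ at that point. Define
\[
\kappa(t)=u(\xi(t),t),\qquad \tau(t)=t-\frac1{u_x(\xi(t),t)},\qquad
U(X,t)=\frac{u\big(\xi+(\tau-t)^{3/2}X,\,t\big)-\kappa}{(\tau-t)^{1/2}} .
\]
The functions $\xi,\tau,\kappa$ are $C^1$ and satisfy
\begin{equation}\label{eq:ODE}
\dot\xi=\kappa-\frac{Hu_{xx}}{u_{xxx}},\qquad \dot\tau=(\tau-t)^2Hu_x,\qquad \dot\kappa=Hu+\frac{\kappa-\dot\xi}{\tau-t},
\end{equation}
with the right-hand sides evaluated at $(\xi(t),t)$. As $t\to T_*$, we have $\tau(t)\to T_*$, the limit $\nu=\lim U_{XXX}(0,t)=6+o(1)$ exists, and $U(\cdot,t)\to\oU_\nu$ locally uniformly.
\end{theorem}

\begin{theorem}[Main result]\label{thm:main}
The following hold.
\begin{enumerate}[leftmargin=*]
\item $|T_*|\le C\eps^2\le2\eps^{7/4}$.
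\item $u$ extends continuously to $\R\times[-\eps,T_*]$, and $|u|\le M$ there.
\item The limit $x_*=\lim_{t\to T_*}\xi(t)$ exists, and $|x_*|\le3M\eps$.
\item For all $t<T_*$,
\[
\frac1{2(T_*-t)}\le-u_x(\xi(t),t)=\|u_x(\cdot,t)\|_{L^\infty}\le\frac2{T_*-t}.
\]
\item $u_x$ extends continuously to every point of $\R\times[-\eps,T_*]$ other than $(x_*,T_*)$, and
\begin{alignat}{2}
-u_x(x,T_*)&\asymp|x-x_*|^{-2/3}&\qquad&\text{if }0<|x-x_*|\le\tfrac12-5M\eps,\label{eq:cusp}\\
|u_x(x,T_*)|&<2&&\text{if }|x-x_*|\ge\tfrac12-5M\eps.\label{eq:outside}
\end{alignat}
For each fixed $x\ne x_*$, the same bounds therefore hold for $u_x(x,t)$ when $t$ is close to $T_*$. Moreover $u(\cdot,T_*)\in C^{1/3}(\R)$, and
\begin{equation}\label{eq:root}
\lim_{x\to x_*}\frac{u(x,T_*)-u(x_*,T_*)}{(x-x_*)^{1/3}}=-\Big(\frac6\nu\Big)^{1/3}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[Open set of initial data]\label{cor:open}
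The set $\cO$ is open in $H^4$, so $\cO\cap H^5$ is open in $H^5$. Let $M\ge3$, let $A$ be a large multiple of $M^4$, and let $\eps$ be small. Then $\cO$ contains smooth compactly supported functions, and it contains the data of \cite[\S\S3.1--3.2]{Y}, read as in Remark \ref{rem:compare}. For those data, $\xi,\tau,\kappa$ are the modulation variables of \cite{Y}.
\end{corollary}

\begin{remark}[Relation to the statements in \cite{Y}]\label{rem:compare}
These results cover the main theorem of \cite{Y}, its convergence statement and its open-set corollary. We do not reproduce the list of bootstrap inequalities that serve as tools there. Two details of \cite{Y} need adjusting.

(a) The hypothesis $|u_0'|\le\frac34$ is printed there for $|x|\ge1$, but it is used for $|x|\ge\frac12$. We read it in the second way, since \eqref{eq:outside} needs a bound on that range. It then conflicts with the condition $\operatorname{supp}u_0\subset[-1,1]$ of \cite{Y}, because $u_0$ drops by $2^{2/3}+o(1)$ across $[-\frac12,\frac12]$. We discard the support condition and keep only the $L^2$-bounds on $u_0$ and $w_0'$ that \cite{Y} derives from it.

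(b) In \cite{Y} the comparison \eqref{eq:cusp} is stated for all $|x-x_*|<\frac12$. The upper bound does hold on that range, by \eqref{eq:outside}. The lower bound can fail in a layer of width comparable to $\eps$ at its edge, as Remark \ref{rem:edge} shows. A margin of the order $\eps$ in \eqref{eq:cusp} is therefore necessary.
\end{remark}

\section{$L^2$-estimates}\label{sec:L2}
\begin{lemma}[Lipschitz weights]\label{lem:weight}
Let $g:\R\to(0,\infty)$ be bounded, with Lipschitz constant $L$. For every $f\in H^3$,
\[
\sum_{k=0}^3\|g^k\partial^kHf\|_{L^2}\le C(L)\sum_{k=0}^3\|g^k\partial^kf\|_{L^2}.
\]
\end{lemma}

\begin{proof}
After multiplying $g$ by a constant, we may assume $L\le\frac16$. The term $k=0$ is trivial, so let $1\le k\le3$. Fix $z\in\R$, and put $r=g(z)$ and $B_n(z)=(z-nr,z+nr)$. Choose a cutoff $\chi$ supported in $B_3(z)$, equal to $1$ on $B_2(z)$, with $|\partial^j\chi|\le Cr^{-j}$.

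For the near part we have $\|\partial^kH(\chi f)\|_{L^2}=\|\partial^k(\chi f)\|_{L^2}$. For the far part and $y\in B_1(z)$, summing over dyadic shells gives
\[
\big|\partial^kH\big((1-\chi)f\big)(y)\big|\le C\int_{|y'-z|\ge2r}\frac{|f(y')|}{|y'-z|^{k+1}}\,dy'\le Cr^{-k}f^*(z),
\]
where $f^*$ is the Hardy--Littlewood maximal function. Since $r/2\le g\le3r/2$ on $B_3(z)$, it follows that
\[
\int_{B_1(z)}g^{2k-1}|\partial^kHf|^2\,dy\le C\sum_{j=0}^k\int_{B_3(z)}g^{2j-1}|\partial^jf|^2\,dy+Cf^*(z)^2 .
\]
For fixed $y$ and $n=1,3$, the set $\{z:y\in B_n(z)\}$ contains $\{|z-y|<g(y)/2\}$ and is contained in $\{|z-y|<6g(y)\}$. Its measure is thus comparable to $g(y)$. Integrate in $z$, and apply Fubini's theorem and the maximal inequality $\|f^*\|_{L^2}\le C\|f\|_{L^2}$.
\end{proof}

For $0<h\le1$, define
\[
\|\phi\|_h=\sum_{k=0}^3h^k\|\partial^k\phi\|_{L^2}.
\]
The inequality $\|\phi\|_{L^\infty}^2\le\|\phi\|_{L^2}\|\phi'\|_{L^2}$ gives
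\begin{equation}\label{eq:sob}
\|\partial^k\phi\|_{L^\infty}\le h^{-k-1/2}\|\phi\|_h,\qquad k=0,1,2.
\end{equation}

\begin{lemma}[The conjugated Hilbert transform]\label{lem:conj}
Let $\eta:\R\to\R$ have derivative $J\in1+H^3$ with $\inf J=h^2>0$, and suppose that
\[
\|J\|_{L^\infty}+\|J''\|_{L^\infty}+h^{1/2}\|J'''\|_{L^2}\le K .
\]
Then for every $f\in H^3$,
\[
\big\|J\,((Hf)\circ\eta)\big\|_h\le C(K)\,h^{-1}\big\|J\,(f\circ\eta)\big\|_h .
\]
\end{lemma}

\begin{proof}
For all $a$ and $z$ we have $0<J(a+z)\le J(a)+zJ'(a)+Kz^2/2$. This gives Glaeser's inequality $(J')^2\le2KJ$ \cite{G}. Since $J\ge h^2$, the coefficients $\beta_j=h^j\partial^jJ/J$ satisfy
\[
|\beta_1|\le\sqrt{2K},\qquad|\beta_2|\le K,\qquad\|\beta_3\|_{L^2}\le Kh^{1/2}.
\]
Define $g$ by $g\circ\eta=hJ$. Then $g'\circ\eta=\beta_1$, so $g$ has Lipschitz constant at most $\sqrt{2K}$.

Put $\phi_k=J\,\big((g^k\partial^kf)\circ\eta\big)$. By the chain rule,
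\begin{align*}
h\phi_0'&=\phi_1+\beta_1\phi_0,\\
h^2\phi_0''&=\phi_2+3\beta_1\phi_1+\beta_2\phi_0,\\
h^3\phi_0'''&=\phi_3+6\beta_1\phi_2+(3\beta_1^2+4\beta_2)\phi_1+\beta_3\phi_0 .
\end{align*}
This system is triangular. All of its coefficients are bounded except $\beta_3$, and
\[
\|\beta_3\phi_0\|_{L^2}\le Kh^{1/2}\|\phi_0\|_{L^\infty}\le K\big(\|\phi_0\|_{L^2}+\|h\phi_0'\|_{L^2}\big).
\]
Hence $\|\phi_0\|_h$ and $\sum_k\|\phi_k\|_{L^2}$ are comparable, with constants depending only on $K$. The change of variables $y=\eta(a)$ gives $\|\phi_k\|_{L^2}^2=\int (J\circ\eta^{-1})\,|g^k\partial^kf|^2\,dy$, and $h^2\le J\le K$. Therefore
\[
\frac{h}{C(K)}\sum_{k=0}^3\|g^k\partial^kf\|_{L^2}\le\|J\,(f\circ\eta)\|_h\le C(K)\sum_{k=0}^3\|g^k\partial^kf\|_{L^2}.
\]
Apply the upper bound to $Hf$, then Lemma \ref{lem:weight}, and then the lower bound to $f$.
\end{proof}

\section{Closure of bootstrap}\label{sec:boot}
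\begin{proposition}[The flow up to the breaking time]\label{prop:flow}
Let $w_0\in H^4$ satisfy $\|w_0'\|_{H^3}\le A$ and $m:=-\inf w_0'\ge\frac34$. If $\eps$ is small in terms of $A$, then $|mS-1|\le C\eps$. For $0\le s<S$ we have $\theta(s)\ge(S-s)/4$ and
\begin{equation}\label{eq:R}
\|R\|_{C^2}+\|R_s\|_{L^2}+\|R_s\|_{L^\infty}+\theta^{1/4}\|R_{sa}\|_{L^\infty}+\theta^{3/4}\|R_{saa}\|_{L^\infty}\le C\eps .
\end{equation}
As $s\to S$, the function $J$ converges in $C^2$ and $J_s$ converges uniformly. The limit satisfies $\inf J(\cdot,S)=0$.
\end{proposition}

\begin{proof}
Let $h(s)=\theta(s)^{1/2}$ and
\[
N(s)=\|R\|_{C^2}+\|R_s\|_{L^\infty}+\|R_s\|_{h(s)}+\theta^{1/4}\|R_{aaa}\|_{L^2}.
\]
This function is continuous on $[0,S)$, and $N(0)=0$. Assume that $N\le\frac1{10}$ on $[0,s]$ for some $0<s<S$. We show that $N(s)\le C\eps$.

First, $0<\theta(s)\le1-ms+\frac1{10}$, so $s<2$. Throughout $[0,s]$ we thus have
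\[
J-s'J_s=1+R-s'R_s\ge\tfrac12,
\]
where $s'$ is the running time. Equivalently, $\frac{d}{ds'}(J/s')\le-1/(2s'^2)$. Integrating up to $s$ gives
\[
J(a,s')\ge\frac{s'}{s}\,J(a,s)+\frac12\Big(1-\frac{s'}s\Big).
\]
Since $\theta\le1$ and $s<2$, it follows that
\begin{equation}\label{eq:theta}
\theta(s')\ge\max\Big\{\frac{\theta(s)}2,\ \frac{s-s'}4\Big\},\qquad 0\le s'\le s.
\end{equation}

Next, on $[0,s]$ the hypotheses of Lemma \ref{lem:conj} hold with $K=K(A)$, and $\|J_s\|_h=\|w_0'+R_s\|_h\le C$. Apply the lemma to $f=w_y$. By \eqref{eq:J} and \eqref{eq:sob},
\begin{equation}\label{eq:Jss}
\|J_{ss}\|_h\le C\eps\theta^{-1/2},\qquad
\|\partial_a^kJ_{ss}\|_{L^\infty}\le C\eps\theta^{-3/4-k/2}\ \ (k\le2),\qquad
\|\partial_a^3J_{ss}\|_{L^2}\le C\eps\theta^{-2}.
\end{equation}
We insert these bounds into
\[
R_s(s)=\int_0^sJ_{ss}(s')\,ds',\qquad R(s)=\int_0^s(s-s')\,J_{ss}(s')\,ds' .
\]
Write $z=s-s'$. By \eqref{eq:theta}, we have $\theta(s')\ge(\theta(s)+z)/8$ and $\|\cdot\|_{h(s)}\le C\|\cdot\|_{h(s')}$. Hence, at time $s$,
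\begin{gather*}
\|R\|_{C^2}+\|R_s\|_{L^\infty}+\|R_s\|_{h(s)}\le C\eps\int_0^2\big(z\cdot z^{-7/4}+z^{-3/4}+z^{-1/2}\big)\,dz\le C\eps,\\
\|R_{aaa}\|_{L^2}\le C\eps\int_0^2\frac{z\,dz}{(\theta+z)^2}\le C\eps\theta^{-1/4}.
\end{gather*}
So $N(s)\le C\eps$. For small $\eps$, continuity now shows that $N\le C\eps$ on all of $[0,S)$, and that $S\le2$. The remaining bounds in \eqref{eq:R} follow in the same way:
\[
\|\partial_a^kR_s\|_{L^\infty}\le C\eps\int_0^\infty(\theta+z)^{-3/4-k/2}\,dz\le C\eps\theta^{1/4-k/2},\qquad k=1,2 .
\]

Letting $s\to S$ in \eqref{eq:theta} gives $\theta(s')\ge(S-s')/4$. By \eqref{eq:R} and \eqref{eq:Jss}, both $\|J_s\|_{C^2}$ and $\|J_{ss}\|_{L^\infty}$ are $O((S-s)^{-3/4})$. This is integrable, so the stated limits exist. If $\inf J(\cdot,S)$ were positive, then $w_y\circ\eta=J_s/J$ would be bounded, contradicting the maximality of $S$. Hence $0=\inf J(\cdot,S)=1-mS+O(\eps)$.
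\end{proof}

\section{Proof of the main result}\label{sec:proof}
Let $u_0\in\cO$. By \eqref{eq:p}, \eqref{eq:near} and \eqref{eq:far}, the function $\phi=w_0'-p$ is $o(1)$ in $L^\infty$. It is also bounded in $H^3$. The Gagliardo--Nirenberg inequality $\|\phi''\|_{L^\infty}\le C\|\phi\|_{L^\infty}^{1/5}\|\phi'''\|_{L^2}^{4/5}$ then shows that it is $o(1)$ in $C^2$. Proposition \ref{prop:flow} gives
\begin{equation}\label{eq:close}
S=1+O(\eps),\qquad J=1+sp+o(1)\ \text{ in }C^2,\qquad J_s=p+o(1)\ \text{ in }L^\infty,
\end{equation}
for $0\le s\le S$. It also gives
\begin{equation}\label{eq:wyL2}
\|w_y\|_{L^2}^2=\int_\R\frac{J_s^2}{J}\,da\le\frac C\theta .
\end{equation}

\subsection{The steepest point}
Define
\[
\sigma(s)=-\frac1{\min_yw_y(y,s)}\quad(s<S),\qquad\sigma(S)=0,\qquad G=J+\sigma J_s .
\]
Thus $G$ is the linear extrapolation of $J$ to the time $s+\sigma$.

\begin{lemma}\label{lem:G}
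The map $s\mapsto G(\cdot,s)$ is continuous from $[0,S]$ to $C^2$, and $G=1+p+o(1)$ in $C^2$. Each $G(\cdot,s)$ has exactly one zero $b(s)$. This zero depends continuously on $s$, it satisfies $b(s)=o(1)$, and
\begin{equation}\label{eq:G}
G(a,s)\asymp\min\{(a-b(s))^2,1\}\qquad(a\neq b(s)).
\end{equation}
For $s<S$, the maximum of $|w_y|$ equals $1/\sigma$ and is attained only at $\eta(b(s),s)$. Finally, $\sigma=(1+o(1))(S-s)$.
\end{lemma}

\begin{proof}
For $s<S$ we have
\begin{equation}\label{eq:GJ}
G=J\,(1+\sigma\,w_y\circ\eta).
\end{equation}
So $G\ge0$, and $G$ vanishes exactly at the labels where $w_y$ is minimal. With Proposition \ref{prop:flow}, this gives $\inf G=0$ for every $s\in[0,S]$.

Fix an interval $I=[-\rho,\rho]$ on which $p\le-\frac34$ and $5\le p''\le7$. By \eqref{eq:close}, on $I$ we have $J\ge-\sigma J_s\ge\sigma/2$. In particular $\sigma\le2J(0,s)\le3$. Off $I$, the Jacobian is bounded below by a positive absolute constant. Hence $\sigma\le C\theta$, and \eqref{eq:R} gives
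\[
G=1+(s+\sigma)w_0'+R+\sigma R_s=1+(s+\sigma)w_0'+O(\eps)\quad\text{in }C^2 .
\]
Taking the infimum in $a$ shows that $s+\sigma=1+O(\eps)$. Therefore $G=1+p+o(1)$ in $C^2$. Continuity in $s$ is clear for $s<S$. At $s=S$ it follows from $\|\sigma J_s\|_{C^2}\le C\theta^{1/4}\to0$.

We now know that $G\asymp1$ off $I$ and $4\le G_{aa}\le8$ on $I$. So $G$ has a unique zero $b(s)$, which is continuous in $s$ by uniqueness and compactness. Since $1+p(b)=o(1)$, we have $b=o(1)$. As $b$ is a minimum point, $G_a(b,s)=0$, and Taylor's formula gives \eqref{eq:G}.

The slope $J_s/J$ is negative on $I$ and at most $o(1)$ off $I$, whereas $1/\sigma\ge\frac13$. So the maximum of $|w_y|$ is attained only where $w_y$ is minimal.

At any label $a=o(1)$ we have $J_s=-1+o(1)$ at all times, and so
\[
-\frac{J}{J_s}(a,s)=(1+o(1))\big(J(a,S)+S-s\big).
\]
The left side equals $\sigma$ when $a=b(s)$, and $J(a,S)\ge0$. It is at least $\sigma$ when $a=b(S)$, and then $J(a,S)=0$. These two cases give $\sigma=(1+o(1))(S-s)$.
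\end{proof}

We write $a_*=b(S)$ and $\mu=-J_s(a_*,S)=1+o(1)$.

\subsection{The far field}
Where $|x|$ is of order one, $w_0'$ is only of size $\eps$. There we need a slightly better error bound than \eqref{eq:R}.

\begin{lemma}\label{lem:far}
For $0\le s\le S$,
\begin{equation}\label{eq:slope}
J_s=(1+o(1))\,p\quad\text{if }|a|\le\tfrac12\eps^{-3/2},\qquad
\frac{J_s}{J}=w_0'+o(\eps)\quad\text{if }|a|\ge\tfrac14\eps^{-3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s<S$ and $f=w_y(\cdot,s)$. At labels of modulus at least $1/\eps$, we have $|w_0'|\le C\eps^{2/3}$. By \eqref{eq:R}, at such labels $J=1+o(1)$ and
\[
|f\circ\eta|=|J_s/J|\le C\eps^{2/3},\qquad|f'\circ\eta|=|J^{-1}\partial_a(J_s/J)|\le C\theta^{-1/4}.
\]
If $|a|\ge3/\eps$, these bounds on $f$ and $f'$ hold within distance $1/\eps$ of $y=\eta(a,s)$. Split the integral
\[
\pi Hf(y)=\int_0^\infty\frac{f(y-z)-f(y+z)}z\,dz
\]
at $z=\eps$ and $z=1/\eps$. On the last piece use the Cauchy--Schwarz inequality and \eqref{eq:wyL2}. This gives
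\[
|Hf(y)|\le C\big(\eps\theta^{-1/4}+\eps^{2/3}|\log\eps|+\eps^{1/2}\theta^{-1/2}\big)\le C\eps^{1/2}(S-s)^{-1/2}.
\]
Integrating \eqref{eq:J} in time, we get $|R_s|\le C\eps^{3/2}$ for $|a|\ge3/\eps$.

This proves the second claim, since $w_0'=O(\eps)$ and $J=1+O(\eps)$ in its range. It also proves the first claim for $|a|\ge3/\eps$, by \eqref{eq:near}, since $|p|\ge\eps/C$ in its range. For $|a|\le3/\eps$ we have $|p|\ge\eps^{2/3}/C$, so the bound $|R_s|\le C\eps$ suffices.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm:self}]
By Lemma \ref{lem:G}, the steepest point is unique, and
\[
\xi=\eps^{3/2}\eta(b(s),s),\qquad\tau-t=\eps\sigma .
\]
In particular $\tau\to T_*$. At $a=b(s)$ we have $G=G_a=0$, $w_{yy}\circ\eta=0$ and $J=-\sigma J_s$. Differentiating \eqref{eq:GJ} twice there gives $G_{aa}=\sigma J^3w_{yyy}\circ\eta$. Hence
\[
U_{XXX}(0,t)=\sigma^4w_{yyy}\circ\eta=\frac{G_{aa}}{(-J_s)^3}(b(s),s)=6+o(1).
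\]
As $s\to S$, this converges to $\nu:=J_{aa}(a_*,S)/\mu^3$.

The function $u_{xx}$ is $C^1$ in $(x,t)$, the curve $\xi$ is continuous, and $u_{xx}=0<u_{xxx}$ along it. By the implicit function theorem, $\xi$ is $C^1$, and so are $\tau$ and $\kappa$. Differentiate the identities $u_{xx}(\xi,t)=0$, $u_x(\xi,t)=-1/(\tau-t)$ and $u(\xi,t)=\kappa$ in $t$, and use \eqref{eq:BH}. This gives \eqref{eq:ODE}.

Parametrize the graph of $U(\cdot,t)$ by the label $b(s)+\sigma^{1/2}\alpha$. Since $\eta_a=J=G-\sigma J_s$ and $(w\circ\eta)_a=J_s$,
\[
X=\int_0^\alpha\Big(\frac G\sigma-J_s\Big)\big(b+\sigma^{1/2}\alpha',s\big)\,d\alpha',\qquad
U=\int_0^\alpha J_s\big(b+\sigma^{1/2}\alpha',s\big)\,d\alpha' .
\]
Let $s\to S$. Locally uniformly in $\alpha'$, we have $J_s\to-\mu$ and, by Taylor's formula, $G/\sigma\to\frac12\nu\mu^3\alpha'^2$. So, locally uniformly in $\alpha$,
\[
X\to\mu\alpha+\tfrac\nu6(\mu\alpha)^3,\qquad U\to-\mu\alpha .
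\]
Since $X$ increases with $\alpha$, bounded $X$ corresponds to bounded $\alpha$. Thus $X+U+\frac\nu6U^3\to0$ locally uniformly in $X$, which means that $U\to\oU_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from $T_*=\eps(S-1)$ and \eqref{eq:close}. Part (4) follows from Lemma \ref{lem:G}, since $T_*-t=\eps(S-s)$.

By conservation of the $L^2$-norm and \eqref{eq:wyL2},
\[
\|Hu\|_{L^\infty}^2\le\|u\|_{L^2}\|u_x\|_{L^2}\le C\eps^{-1/4}(S-s)^{-1/2},\qquad\text{so}\qquad
\int_{-\eps}^{T_*}\|Hu\|_{L^\infty}\,dt\le C\eps^{7/8}.
\]
Hence the velocity of each particle changes by $O(\eps^{7/8})$, and it converges as $t\to T_*$, uniformly in the particle. In particular $|u|\le M$, and $\eta$ and $\eta_s$ extend continuously to $s=S$.

The function $J(\cdot,S)=G(\cdot,S)$ vanishes only at $a_*$, and $\eta-a$ is bounded. So $(a,s)\mapsto(\eta(a,s),s)$ is a homeomorphism of $\R\times[0,S]$. Therefore $w=\eta_s\circ\eta^{-1}$ extends continuously to $s=S$, which proves (2). Likewise $w_y=(J_s/J)\circ\eta^{-1}$ extends continuously except at $(y_*,S)$, where $y_*=\eta(a_*,S)$.

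We have $\xi(t)\to x_*:=\eps^{3/2}y_*$. This is the final position of the particle that starts at $\eps^{3/2}a_*=o(\eps)$. No particle travels farther than $M(T_*+\eps)\le2M\eps$, which proves (3). It also shows that a particle starting at $x_0=\eps^{3/2}a$ and ending at $x=\eps^{3/2}y$ satisfies
\[
\big||x-x_*|-|x_0|\big|\le5M\eps .
\]

Suppose that $0<|x-x_*|\le\frac12-5M\eps$, so that $|x_0|\le\frac12$. Put $d=|a-a_*|$. By \eqref{eq:G}, \eqref{eq:slope} and \eqref{eq:p}, at time $S$ we have
\[
J\asymp\min\{d^2,1\},\qquad|y-y_*|=\Big|\int_{a_*}^aJ\Big|\asymp\min\{d^3,d\},\qquad-J_s\asymp(1+d)^{-2/3}.
\]
Both for $d\le1$ and for $d\ge1$, these give $-w_y=-J_s/J\asymp|y-y_*|^{-2/3}$. Dividing by $\eps$ yields \eqref{eq:cusp}.

Suppose instead that $|x-x_*|\ge\frac12-5M\eps$, so that $|x_0|\ge\frac12-10M\eps$. By \eqref{eq:slope},
\[
u_x(x,T_*)=u_0'(x_0)+o(1).
\]
If $|x_0|\ge\frac12$, then $|u_0'(x_0)|<\frac74$ by \eqref{eq:far}. Otherwise \eqref{eq:near} and \eqref{eq:p} give $|u_0'(x_0)|\le2^{2/3}+o(1)<\frac74$. This proves \eqref{eq:outside}.

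The function $u(\cdot,T_*)$ is bounded and continuous, so integrating \eqref{eq:cusp} and \eqref{eq:outside} shows that it lies in $C^{1/3}(\R)$. Finally, as $a\to a_*$ at time $S$, Taylor's formula gives
\[
\frac{y-y_*}{(a-a_*)^3}\to\frac{\nu\mu^3}6,\qquad\frac{w(y,S)-w(y_*,S)}{a-a_*}\to-\mu .
\]
This is \eqref{eq:root}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Conditions \eqref{eq:size}--\eqref{eq:far} are open in $H^4$, because $H^4$ embeds in $C^1$ and the range in \eqref{eq:near} is compact.

For an example, take a smooth even cutoff $\chi$, nonincreasing in $|x|$, equal to $1$ on $[-1,1]$, supported in $[-8,8]$, and with $|\chi'|\le\frac14$. Put
\begin{equation}\label{eq:example}
u_0(x)=\eps^{1/2}\,\oU(\eps^{-3/2}x)\,\chi(x).
\end{equation}
Since $|\oU(X)|\le|X|^{1/3}$, we have $|u_0|\le2$. Also $w_0'$ is bounded in $H^3$ uniformly in $\eps$, it equals $p$ for $|y|\le\eps^{-3/2}$, and $\inf w_0'=-1$. For $|x|\ge\frac12$, the two terms of $u_0'$ have opposite signs. Their sizes are at most $(\frac13+o(1))|x|^{-2/3}$ and $\frac12$, so $|u_0'|\le\frac34$ there. Thus $u_0\in\cO$.

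In our notation, the conditions in \cite[\S\S3.1--3.2]{Y} include
\begin{gather*}
\|u_0\|_{L^\infty}\le\tfrac12M,\qquad\|u_0\|_{L^2}\le M,\qquad\|w_0'\|_{L^2}\le2\sqrt2,\qquad\|\partial^5w_0\|_{L^2}\le\tfrac12M^4,\\
\min w_0'=w_0'(0)=-1,\qquad|w_0'-p|\le\eps^{1/11}(1+y^2)^{-1/3}\ \text{ for }|y|\le\tfrac12\eps^{-3/2},
\end{gather*}
and $|u_0'|\le\frac34$ for $|x|\ge\frac12$. By interpolation and \eqref{eq:p}, these imply \eqref{eq:size}--\eqref{eq:far}. For such data $\xi(-\eps)=\tau(-\eps)=0$. Our $U$ satisfies $U=0$, $U_X=-1$ and $U_{XX}=0$ at $X=0$. These are the conditions that define the modulation variables in \cite{Y}.
\end{proof}

\begin{remark}[The margin in \eqref{eq:cusp}]\label{rem:edge}
Let $x_0=\frac12+\frac\eps4$. Choose $\psi\in C_c^\infty(-\frac14,\frac14)$ with $-\frac15\le\psi'\le1=\psi'(0)$, and add $\eps\psi((x-x_0)/\eps)$ to the datum \eqref{eq:example}. The new datum lies in $\cO$ and still satisfies $|u_0'|\le\frac34$ for $|x|\ge\frac12$. It has
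\[
u_0'(x_0)=1-\tfrac13\,2^{2/3}+o(1)>\tfrac25 .
\]
The particle from $x_0$ moves with velocity $-2^{-1/3}+o(1)$, and the singular particle moves with velocity $o(1)$. So the first particle ends at a point $x$ with
\[
x-x_*=\tfrac12+\big(\tfrac14-2^{-1/3}+o(1)\big)\eps<\tfrac12 .
\]
By \eqref{eq:slope}, $u_x(x,T_*)>0$. Since $u_x(\cdot,T_*)$ is negative just to the right of $x_*$, it vanishes somewhere in $(x_*,x_*+\frac12)$.
\end{remark}

\end{document}
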